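\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bh}{{\bf h}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
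\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology characters via roots of unity]{Cohomology characters on the incidence correspondence via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyomuhangi, Marangone, Raicu and Reed found a generating function for the cohomology characters of line bundles on the incidence correspondence in characteristic $p>0$. Their proof uses the multiplication rules of the Green--Han--Monsky ring, the factorization of a quotient of this ring into Verlinde algebras, and the Verlinde formula. We give a short, self-contained proof, for all primes, which needs none of these. Frobenius gives a functional equation for the generating function, with a correction term that counts Jordan blocks of length less than $p$. A Wronskian locates these blocks. The equation then determines their number: we evaluate it at the $2p$-th roots of unity.
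\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the following question, whose characteristic zero counterpart is an instance of the Borel--Weil--Bott theorem.

\begin{problem}\label{pb:main}
In characteristic $p>0$, compute the cohomology characters of the line bundles on the \defi{incidence correspondence} $X$, the variety of incident point--hyperplane pairs in projective space.
\end{problem}

\noindent Kyomuhangi, Marangone, Raicu and Reed solved Problem~\ref{pb:main} with an explicit generating function \cite[Theorem~1.3]{KMRR26}. Its most intricate ingredient is an infinite product of $2\times 2$ matrices of trigonometric sums, which they extract from the decomposition rules for tensor products of Jordan blocks. Our goal is to prove their theorem without decomposing any tensor product. Apart from linear algebra, the only outside input is the cohomology of line bundles on projective space.

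\smallskip

\noindent{\bf The main objects.} Fix an algebraically closed field $\kk$ of characteristic $p>0$ and an integer $n\geq 2$. Put $V=\kk^n$ and $\PP=\operatorname{Proj}(\Sym V)$, and let $\mc R=\Omega(1)$ be the kernel of $V\oo\mc O_{\PP}\to\mc O_{\PP}(1)$. With $D^d$ denoting divided powers, we write
\[h^i(D^d\mc R(e))\in\Lambda=\bb Z[z_1^{\pm1},\dots,z_n^{\pm1}]^{\mathfrak S_n}\]
for the \defi{character} of the diagonal torus on $H^i(\PP,D^d\mc R\oo\mc O_{\PP}(e))$. Up to a determinant twist, this group is $H^{i+n-2}(X,\mc O_X(e+1,-d-n+1))$. Standard reductions \cite[Section~2]{KMRR26} turn Problem~\ref{pb:main} into the computation of
\[\bG(u,v)=\sum_{d\geq0,\ e\geq-1}h^1(D^d\mc R(e))\cdot u^dv^{d+e}\in\Lambda[[u,v]].\]
The weight spaces of these cohomology groups are the graded pieces of $M_{\ul a}/TM_{\ul a}$, where
\begin{equation}\label{eq:Ma}
M_{\ul a}=\kk[T_1,\dots,T_n]/\langle T_1^{1+a_1},\dots,T_n^{1+a_n}\rangle,\qquad T=T_1+\cdots+T_n,\qquad \ul a\in\bb Z^n_{\geq0}.
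\end{equation}

\smallskip

\noindent{\bf The main ideas.} We begin as in \cite{KMRR26}, by comparing the cokernels of $T$ and of $T^p=\sum T_i^p$. This gives a functional equation for $\bG$, with a correction coming from the Jordan blocks of $T$ of length $c<p$. One has to find the degrees in which these blocks lie, and then count them.

The blocks lie symmetrically about the middle degree of $M_{\ul a}$. For $n=2$, the degree of a Wronskian gives one inequality and duality gives the other. The general case follows by induction.

The main point is that \emph{the count is already contained in the functional equation}. In a suitable variable $w$, the left side of the equation is a multiple of $(w^p-w^{-p})/(w-w^{-1})$, so it vanishes at the $2p$-th roots of unity other than $\pm1$. At those points the Frobenius term involves only $w^p=\pm1$. All the unknown block counts are thus expressed through the value of the generating function at $w=-1$. A weighted sum of the same equation over the $2p$-th roots of unity then gives a recursion for this value, and that recursion is the matrix product of \cite{KMRR26}.

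\medskip

\noindent{\bf Generating functions for cohomology.} We keep the notation of \cite{KMRR26}. Let $E(\ul z)=\prod_{i=1}^n(1+z_i)$, and for $r=1,\dots,p$ put
\[\theta_r=\frac{r\pi}{p},\qquad
\Psi_r(\ul z)=\prod_{i=1}^n\frac{1-(-1)^rz_i^p}{1-2\cos(\theta_r)z_i+z_i^2},\qquad
\kappa_r=\begin{cases}\frac2p\sin^2(\theta_r/2)&\text{if }r<p,\\[2pt] \frac1p&\text{if }r=p.\end{cases}\]
For $c=1,\dots,p-1$, define
\[A_c=\frac2p\sum_{r=1}^{p-1}\sin(\theta_r)\sin(c\theta_r)\Psi_r,\qquad
\Theta=E\cdot\sum_{r=1}^p\kappa_r\Psi_r,\qquad
\Theta'=E\cdot\sum_{r=1}^p(-1)^{r+1}\kappa_r\Psi_r.\]
The subscripts $even$ and $odd$ select the terms of even and odd total degree in $\ul z$. For $q=p^s$, the operator $F^q$ raises every variable to the $q$-th power and fixes scalars. Set
\[B=\begin{bmatrix}\Theta_{even}&\Theta'_{odd}\\ \Theta_{odd}&\Theta'_{even}\end{bmatrix},\qquad
\bB(t)=F^p(B(t\ul z))\cdot F^{p^2}(B(t\ul z))\cdots,\]
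\[\bN_c(t)=\begin{bmatrix}A_c(t\ul z)&A_{p-c}(t\ul z)\end{bmatrix}\bB(t)\begin{bmatrix}1\\0\end{bmatrix},\qquad
\bN(u,v)=\sum_{c=1}^{p-1}\bN_c(u^{1/2}v)\cdot u^{1/2}\cdot\frac{u^{c/2}-u^{p-c/2}}{1-u^p},\]
and let $\bh^{(q)}(t)=\prod_{i=1}^n(1-t^qz_i^q)/(1-tz_i)$.

\begin{theorem}[{\cite[Theorem~1.3]{KMRR26}}]\label{thm:main}
For every prime $p$ and every $n\geq2$,
\begin{equation}\label{eq:main1}
\bG(u,v)=\frac{\bh^{(p)}(uv)\cdot\bh^{(p)}(v)}{1+u+\cdots+u^{p-1}}\cdot F^p(\bG(u,v))+\bN(u,v),
\end{equation}
and consequently
\begin{equation}\label{eq:main2}
\bG(u,v)=\sum_{q=p^s,\ s\geq0}\frac{\bh^{(q)}(uv)\cdot\bh^{(q)}(v)}{1+u+\cdots+u^{q-1}}\cdot F^q(\bN(u,v)).
\end{equation}
\end{theorem}

\smallskip

\noindent{\bf Counting Jordan blocks.} Write $|\ul a|=a_1+\cdots+a_n$ and $z^{\ul a}=z_1^{a_1}\cdots z_n^{a_n}$. Let $m_c(\ul a)$ be the number of Jordan blocks of length $c$ of $T$ on $M_{\ul a}$. The total number of blocks is $\dim(M_{\ul a}/TM_{\ul a})$. We record these numbers in the series
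\begin{equation}\label{eq:def-N-L}
N_c(\ul z)=\sum_{\ul a}m_c(\ul a)\,z^{\ul a},\qquad
L(\ul z)=E(\ul z)\cdot\sum_{\ul a}(-1)^{|\ul a|}\dim(M_{\ul a}/TM_{\ul a})\,z^{\ul a}.
\end{equation}
The evaluation at roots of unity yields two identities, from which Theorem~\ref{thm:main} follows by iteration.

\begin{theorem}\label{thm:count}
We have
\begin{align}
N_c&=A_c\cdot F^p(L_{even})+A_{p-c}\cdot F^p(L_{odd})\qquad\text{for }c=1,\dots,p-1,\label{eq:Nc}\\
L&=\Theta\cdot F^p(L_{even})+\Theta'\cdot F^p(L_{odd}).\label{eq:L}
\end{align}
\end{theorem}

\smallskip

\noindent{\bf Related work.} For $n=3$, the characters were described recursively by Donkin, Liu and Gao--Raicu \cite{Don,Liu,GR}, and in closed form by O'Dorney \cite{OD}. A recursion for all $n$, and a closed formula for $p=2$, were first obtained in \cite{KMRR24} from the splitting of bundles of principal parts on $\PP^1$.

The closest work is \cite{KMRR26}. We take from it the passage to the algebras \eqref{eq:Ma}, the comparison of $T$ with $T^p$, and the idea of locating the short blocks by induction on $n$. Our Propositions~\ref{prop:centered} and~\ref{prop:feq} are versions of Proposition~3.3 and Theorem~4.2 there, and we prove both in full. The two arguments differ in how they locate and count the blocks. In \cite{KMRR26} the location for $n=2$ is deduced from three theorems of Glasby--Praeger--Xia \cite{GPX}. The count uses Renaud's multiplication rules \cite{Ren}, the Coulembier--Etingof--Ostrik factorization of the reduced Green--Han--Monsky ring (see \cite[Theorem~5.8]{KMRR26}), and the Verlinde formula \cite{Ver} for two families of algebras. Lemma~\ref{lem:wronskian} and the proof of Theorem~\ref{thm:count} replace all of this. The longer route also interprets $A_c,\Theta,\Theta'$ through fusion rules and tableaux. Those interpretations are not part of Theorem~\ref{thm:main}, and we do not revisit them.

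The Wronskian in Lemma~\ref{lem:wronskian} is the one from the proof of the Mason--Stothers theorem (see \cite{Sny}). The idea of applying that theorem to the syzygies of $x^a,y^b,(x+y)^c$ is due to Monsky \cite{Mon}. The series $L$ also has a precedent: its coefficients count, with signs, the blocks in products of the basis elements $\lambda_i$ of Han and Monsky \cite{HM}. To our knowledge, the derivation of the block counts from the functional equation itself is new.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} presents the cohomology as the cokernel of $T$. Section~\ref{sec:blocks} locates the blocks of length prime to $p$. In Section~\ref{sec:roots} we derive the functional equation and prove Theorem~\ref{thm:count}. Section~\ref{sec:characters} contains the proof of Theorem~\ref{thm:main}, followed by two of its known consequences.

\section{Preliminaries}\label{sec:prelim}

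\subsection{Cohomology as a cokernel}
Let $x_1,\dots,x_n$ be the standard basis of $V$. The space $M=\bigoplus_{d,e\geq0}D^dV\oo\Sym^eV$ has the monomial basis $\xi_{\alpha,\beta}=x^{(\alpha)}\oo x^{\beta}$, where $\alpha,\beta\in\bb Z^n_{\geq0}$. Define commuting operators on $M$ by
\[T_i\,\xi_{\alpha,\beta}=\begin{cases}\xi_{\alpha-\vec e_i,\,\beta+\vec e_i}&\text{if }\alpha_i>0,\\0&\text{if }\alpha_i=0,\end{cases}\]
where $\vec e_i$ is the $i$-th unit vector, and put $T=T_1+\cdots+T_n$. Since $\mc R^\vee$ is the cokernel of $\mc O_{\PP}(-1)\to V^\vee\oo\mc O_{\PP}$, taking symmetric powers, dualizing and twisting gives an exact sequence
\[0\lra D^d\mc R(e)\lra D^dV\oo\mc O_{\PP}(e)\lra D^{d-1}V\oo\mc O_{\PP}(e+1)\lra0.\]
The surjection acts as $T$ on global sections. For $e\geq-1$ we have $H^1(\PP,\mc O_{\PP}(e))=0$, also when $n=2$. Reading negative powers as zero, we obtain the exact sequence
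\begin{equation}\label{eq:four-term}
0\to H^0(D^d\mc R(e))\to D^dV\oo\Sym^eV\overset{T}{\lra}D^{d-1}V\oo\Sym^{e+1}V\to H^1(D^d\mc R(e))\to0.
\end{equation}

We assign to $\xi_{\alpha,\beta}$ the \defi{weight} $w^{|\alpha|-|\beta|}z^{\alpha+\beta}$, so that $T$ multiplies weights by $w^{-2}$. We write $\ch$ for the corresponding Hilbert series. It lies in $\bb Z[w^{\pm1}][[z_1,\dots,z_n]]$, so we may specialize $w$ to any nonzero complex number. By \eqref{eq:four-term},
\[C(w,\ul z):=w\cdot\ch(M/TM)=\sum_{d\geq0,\ e\geq-1}h^1(D^d\mc R(e))\cdot w^{d-e-1}.\]
As $h^1(D^d\mc R(e))$ is homogeneous of degree $d+e$ in $\ul z$, it follows that
\begin{equation}\label{eq:G-C}
\bG(u,v)=w\cdot C(w,wv\ul z)\qquad\text{for }w=u^{1/2}.
\end{equation}

\subsection{Weight spaces and blocks}
The span of the $\xi_{\alpha,\beta}$ with $\alpha+\beta=\ul a$ is stable under every $T_i$. Sending $1\mapsto\xi_{\ul a,0}$ identifies the module $M_{\ul a}$ of \eqref{eq:Ma} with this span. Thus $M=\bigoplus_{\ul a}M_{\ul a}$, and the elements of degree $j$ in $M_{\ul a}$ have weight $w^{|\ul a|-2j}z^{\ul a}$. For $\epsilon=\pm1$ we get $C(\epsilon,\ul z)=\sum_{\ul a}\epsilon^{|\ul a|+1}\dim(M_{\ul a}/TM_{\ul a})z^{\ul a}$, which by \eqref{eq:def-N-L} means that
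\begin{equation}\label{eq:C-L}
\epsilon\cdot E(-\epsilon\ul z)\cdot C(\epsilon,\ul z)=L(-\epsilon\ul z).
\end{equation}

Let $\delta_c(-j)$ be the graded module $\kk[T]/(T^c)$ with its generator in degree $j$, and let $\delta_c=\delta_c(0)$. By the graded Jordan normal form, a finite dimensional graded $\kk[T]$-module is a direct sum of such modules, with uniquely determined multiplicities. We call the summands its \defi{blocks}. With $T$ acting on tensor products by $T\oo1+1\oo T$, we have $M_{\ul a}=\delta_{1+a_1}\oo\cdots\oo\delta_{1+a_n}$.

\section{Jordan blocks of length prime to $p$}\label{sec:blocks}

In this section we show that a block of $M_{\ul a}$ whose length is prime to $p$ is centered at degree $|\ul a|/2$. We start with two factors.

\begin{lemma}\label{lem:wronskian}
Let $\delta_c(-j)$ be a block of $\delta_a\oo\delta_b$ with $p\nmid c$. Then $p\nmid a$ and $c+2j=a+b-1$.
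\end{lemma}

\begin{proof}
Write $\delta_a\oo\delta_b=Q=\kk[x,y]/\langle x^a,y^b\rangle$, with $T=x+y$. Choose a form $f\in\kk[x,y]$ of degree $j$ whose class generates the block. There is a homogeneous relation of degree $c+j$,
\[T^cf=x^ag+y^bh.\]
We have $T\nmid f$, because the generator of a block does not lie in $TQ$. We also have $T\nmid g$: otherwise $T\mid h$, and dividing the relation by $T$ would give $T^{c-1}f=0$ in $Q$. With $\partial=\partial/\partial x$, consider
\[W=\partial(T^cf)\cdot x^ag-T^cf\cdot\partial(x^ag)=y^b\bigl(\partial(h)\cdot x^ag-h\cdot\partial(x^ag)\bigr).\]
The first expression gives $W\equiv cT^{c-1}fx^ag\pmod{T^c}$, so $W$ is nonzero and divisible by $T^{c-1}$. Set $\eta=1$ if $p\mid a$, and $\eta=0$ otherwise. The second expression shows that $x^{a-1+\eta}y^b$ divides $W$. Since $W$ has degree $2(c+j)-1$, we get $2(c+j)-1\geq(c-1)+(a-1+\eta)+b$, that is,
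\begin{equation}\label{eq:ineq}
c+2j\geq a+b-1+\eta.
\end{equation}

The coefficient of $x^{a-1}y^{b-1}$ in a product defines perfect pairings $Q_i\times Q_{a+b-2-i}\to\kk$, for which $T$ is self-adjoint. Hence $Q$ also has a block $\delta_c(-j^*)$ with $j^*=(a+b-2)-(j+c-1)$, and \eqref{eq:ineq} holds for $j^*$ as well. But
\[(c+2j)+(c+2j^*)=2(a+b-1).\]
Therefore $\eta=0$, and \eqref{eq:ineq} is an equality.
\end{proof}

\begin{proposition}\label{prop:centered}
Let $\delta_c(-j)$ be a block of $M_{\ul a}$ with $p\nmid c$. Then $c+2j=|\ul a|+1$. Equivalently, the generator of the block has weight $w^{c-1}z^{\ul a}$.
\end{proposition}

\begin{proof}
We use induction on the number $n$ of tensor factors, the case of one factor being clear. For $n>1$, the given block occurs in $\delta_b(-i)\oo\delta_{1+a_n}$ for some block $\delta_b(-i)$ of $M_{(a_1,\dots,a_{n-1})}$. Lemma~\ref{lem:wronskian} gives $p\nmid b$ and $c+2(j-i)=b+a_n$. The induction hypothesis gives $b+2i=a_1+\cdots+a_{n-1}+1$, and the claim follows.
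\end{proof}

\section{The functional equation at roots of unity}\label{sec:roots}

We write $\ul z^p=(z_1^p,\dots,z_n^p)$ and
\[[m]=\frac{w^m-w^{-m}}{w-w^{-1}}=w^{m-1}+w^{m-3}+\cdots+w^{1-m}.\]

\begin{proposition}\label{prop:feq}
With $N_c$ as in \eqref{eq:def-N-L}, we have
\begin{equation}\label{eq:feq}
[p]\cdot C(w,\ul z)=\bh^{(p)}(w)\,\bh^{(p)}(w^{-1})\cdot C(w^p,\ul z^p)+\sum_{c=1}^{p-1}[p-c]\cdot N_c(\ul z).
\end{equation}
\end{proposition}

\begin{proof}
For $\rho,\sigma\in\{0,\dots,p-1\}^n$, the linear injection $M\to M$ given by $\xi_{\alpha,\beta}\mapsto\xi_{p\alpha+\rho,\,p\beta+\sigma}$ intertwines $T$ with $T^p=\sum T_i^p$. It raises each weight to the $p$-th power and then multiplies it by $w^{|\rho|-|\sigma|}z^{\rho+\sigma}$. Since $M$ is the direct sum of the images of these injections,
\[w^p\cdot\ch(M/T^pM)=\bh^{(p)}(w)\,\bh^{(p)}(w^{-1})\cdot C(w^p,\ul z^p).\]
Now take a block of length $c$ whose generator has weight $w^mz^{\ul a}$. Its contribution to $[p]\cdot C(w,\ul z)$ is $z^{\ul a}\sum_{i=0}^{p-1}w^{p+m-2i}$. Its contribution to $w^p\cdot\ch(M/T^pM)$ consists of the terms of this sum with $i<c$. The two agree if $c\geq p$. If $c<p$, then $m=c-1$ by Proposition~\ref{prop:centered}, and the difference is
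\[z^{\ul a}\sum_{i=c}^{p-1}w^{p+c-1-2i}=[p-c]\cdot z^{\ul a}.\]
Summing over all blocks proves \eqref{eq:feq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\zeta=\exp(\pi\sqrt{-1}/p)$, and take $w=\zeta^{\pm r}$ with $1\leq r\leq p$. Then $w^p=\epsilon$, where $\epsilon=(-1)^r$, and
\[\bh^{(p)}(w)\,\bh^{(p)}(w^{-1})=\prod_{i=1}^n\frac{(1-\epsilon z_i^p)^2}{1-2\cos(\theta_r)z_i+z_i^2}=\Psi_r(\ul z)\cdot E(-\epsilon\ul z^p).\]
We multiply \eqref{eq:feq} by $w^p$ and apply \eqref{eq:C-L}, with $\ul z^p$ in place of $\ul z$. This gives
\begin{equation}\label{eq:at-root}
w^p[p]\cdot C(w,\ul z)=Y_r+\sum_{c=1}^{p-1}w^p[p-c]\cdot N_c\qquad\text{for }w=\zeta^{\pm r},
\end{equation}
where
\[Y_r=\Psi_r\cdot L(-\epsilon\ul z^p)=\Psi_r\cdot\bigl(F^p(L_{even})+(-1)^{r+1}F^p(L_{odd})\bigr).\]

For $r<p$ we have $[p]=0$ and $w^p[p-c]=-[c]=-\sin(c\theta_r)/\sin(\theta_r)$, so \eqref{eq:at-root} reads
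\[\sum_{c=1}^{p-1}\sin(c\theta_r)\,N_c=\sin(\theta_r)\,Y_r.\]
For $1\leq c,c'\leq p-1$, the sum $\sum_{r=1}^{p-1}\sin(c\theta_r)\sin(c'\theta_r)$ equals $p/2$ if $c=c'$, and $0$ otherwise. Hence
\[N_c=\frac2p\sum_{r=1}^{p-1}\sin(\theta_r)\sin(c\theta_r)\,Y_r.\]
This is \eqref{eq:Nc}, because $(-1)^{r+1}\sin(c\theta_r)=\sin((p-c)\theta_r)$.

To prove \eqref{eq:L}, we use the Laurent polynomial $\mu(w)=(2-w-w^{-1})/(4p)$. It satisfies $\mu(1)=0$ and $\mu(\zeta^{\pm r})=\frac1p\sin^2(\theta_r/2)$. Multiply \eqref{eq:at-root} by $\mu(w)$ and sum over all $2p$-th roots of unity $w$, the root $w=1$ contributing zero throughout.
\begin{itemize}
\item On the left only $w=-1$ survives. There $\mu(w)w^p[p]=-1$, so the sum is $-C(-1,\ul z)$, which equals $L/E$ by \eqref{eq:C-L}.
\item The terms $Y_r$ add up to $\sum_{r=1}^p\kappa_rY_r$.
\item The coefficient of each $N_c$ is zero. Indeed, $\mu(w)w^p[p-c]$ is a linear combination of powers $w^k$ with $0<k<2p$, and each such power sums to zero over the $2p$-th roots of unity.
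\end{itemize}
We conclude that $L=E\cdot\sum_{r=1}^p\kappa_rY_r$, which is \eqref{eq:L}.
\end{proof}

\begin{example}
Take $p=n=3$ and $\ul a=(1,1,1)$. If $C_{\ul a}(w)$ is the coefficient of $z_1z_2z_3$ in $C$, then \eqref{eq:feq} says that
\[(w^2+1+w^{-2})\cdot C_{\ul a}(w)=w^3(w+w^{-1})^3+m_1(\ul a)(w+w^{-1})+m_2(\ul a).\]
Setting $w=\zeta$ and $w=\zeta^2$ gives $m_2(\ul a)\pm m_1(\ul a)=1$. Thus $m_1(\ul a)=0$, $m_2(\ul a)=1$, and $C_{\ul a}(w)=w^4+2w^2$. This matches the decomposition $\delta_2^{\oo3}=\delta_3\oplus\delta_3(-1)\oplus\delta_2(-1)$.
\end{example}

\begin{remark}\label{rem:well-defined}
We can now see directly that $\bB(t)$ and $\bN_c(t)$ are well defined over $\Lambda[[t]]$. Summing over the $2p$-th roots of unity, we have $\Theta(0)=\sum\mu(w)=1$ and $\Theta'(0)=-\sum w^p\mu(w)=0$. So $B(0)=\operatorname{diag}(1,0)$ is idempotent. It follows that the partial products of $\bB(t)$ with $s$ and $s+1$ factors agree modulo $t^{p^s}$, and the product converges.

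The denominators cancel in $\Psi_r$ for $r<p$, and in $E\Psi_p$. Hence $A_c,\Theta,\Theta'$ are symmetric polynomials of degree less than $p$ in each variable. By Theorem~\ref{thm:count}, $A_c\equiv N_c$ and $\Theta\equiv L$ modulo $\langle z_1^p,\dots,z_n^p\rangle$, so $A_c$ and $\Theta$ have integer coefficients. So does $\Theta'$, since the definitions give $\Theta'=z_1^{p-1}\Theta(z_1^{-1},z_2,\dots,z_n)$.
\end{remark}

\section{Cohomology characters}\label{sec:characters}

It remains to iterate \eqref{eq:L} and to rewrite \eqref{eq:feq} in the variables $u,v$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $F^p(L_{even})$ is even, and we claim that $F^p(L_{odd})$ is odd. This is clear for $p>2$. For $p=2$ we have $\kappa_1=\kappa_2=1/2$, $\Psi_1=1$ and $E\Psi_2=E(-\ul z)$, so $\Theta=E_{even}$ and $\Theta'=E_{odd}$. The odd part of \eqref{eq:L} is then $L_{odd}=E_{odd}\cdot F^2(L_{odd})$. Comparing lowest degrees forces $L_{odd}=0$, and the claim holds in this case too.

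The even and odd parts of \eqref{eq:L} therefore combine into
\[\ell=B\cdot F^p(\ell),\qquad\text{where }\ell=\begin{bmatrix}L_{even}\\L_{odd}\end{bmatrix}.\]
Thus $F^p(\ell)=F^p(B)\cdots F^{p^s}(B)\cdot F^{p^{s+1}}(\ell)$ for every $s\geq1$. Since $L$ has constant term $1$, letting $s\to\infty$ gives $F^p(\ell(t\ul z))=\bB(t)\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$. Together with \eqref{eq:Nc}, this shows that
\begin{equation}\label{eq:N=N}
N_c(t\ul z)=\bN_c(t)\qquad\text{for }c=1,\dots,p-1.
\end{equation}

In \eqref{eq:feq}, replace $\ul z$ by $wv\ul z$, multiply by $w^p$, and put $w=u^{1/2}$. By \eqref{eq:G-C} and \eqref{eq:N=N}, the result is
\[\frac{1-u^p}{1-u}\cdot\bG=\bh^{(p)}(uv)\,\bh^{(p)}(v)\cdot F^p(\bG)+\sum_{c=1}^{p-1}u^{1/2}\cdot\frac{u^{c/2}-u^{p-c/2}}{1-u}\cdot\bN_c(u^{1/2}v).\]
Dividing by $(1-u^p)/(1-u)$ proves \eqref{eq:main1}.

Finally, the invertible series $\chi=(1-u)\prod_{i=1}^n(1-uvz_i)^{-1}(1-vz_i)^{-1}$ satisfies
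\begin{equation}\label{eq:chi}
\frac{\chi}{F^q(\chi)}=\frac{\bh^{(q)}(uv)\cdot\bh^{(q)}(v)}{1+u+\cdots+u^{q-1}}.
\end{equation}
So \eqref{eq:main1} says that $\bG/\chi=F^p(\bG/\chi)+\bN/\chi$. By \eqref{eq:four-term}, $\bG$ is divisible by $u$, hence $F^q(\bG/\chi)\to0$ as $q\to\infty$. Iteration gives $\bG/\chi=\sum_{q=p^s}F^q(\bN/\chi)$, which is \eqref{eq:main2}.
\end{proof}

We close with the other two character formulas from the introduction of \cite{KMRR26}, which follow, as they do there, by comparing coefficients. Define $s^{(q)}_{(e,d)}$ and $\Phi_{d,e}$ by
\[(1-u)\,\bh^{(q)}(uv)\,\bh^{(q)}(v)=\sum_{d,e\in\bb Z}s^{(q)}_{(e,d)}\,u^dv^{d+e},\qquad\Phi_{d,e}=\sum_{j\geq0}s^{(p)}_{(e+jp,\,d-jp)}.\]
The \defi{Nim polynomial} $\mc N_m$ is the sum of the monomials $z^{\ul a}$ of degree $2m$ such that, in each binary position, an even number of the $a_i$ have digit $1$.

\begin{corollary}[{\cite[Theorems~1.4 and~1.5]{KMRR26}}]
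Let $d\geq0$ and $e\geq d-1$. For $i=0,1$,
\[h^i(D^d\mc R(e))=\sum_{a\geq0,\ b\geq-1}\Phi_{d-ap,\,e-bp}\cdot F^p\bigl(h^i(D^a\mc R(b))\bigr).\]
If $p=2$, then moreover
\[h^1(D^d\mc R(e))=\sum_{q=2^s\geq2}\ \sum_{m,j\geq0}F^{2q}(\mc N_m)\cdot s^{(q)}_{(e-(2m-2j-1)q,\ d-(2m+2j+1)q)}.\]
\end{corollary}

\begin{proof}
By \eqref{eq:chi}, we have $\chi/F^p(\chi)=\sum\Phi_{d,e}u^dv^{d+e}$. Every monomial $u^dv^{d+e}$ occurring in $\bN$ has $e\leq d-2$, so \eqref{eq:main1} gives the first formula for $i=1$. By \eqref{eq:four-term}, $\chi$ is the generating function of $h^0-h^1$. This difference therefore satisfies the same recursion, which settles $i=0$.

For $p=2$, equation \eqref{eq:L} reads $L=E_{even}\cdot F^2(L)$, so $L=\prod_{s\geq0}F^{2^s}(E_{even})=\sum_m\mc N_m$. By \eqref{eq:Nc}, $N_1=F^2(L)$. Hence
\[\frac{F^q(\bN)}{1-u^q}=\sum_{m,j\geq0}F^{2q}(\mc N_m)\cdot u^{(2m+2j+1)q}v^{4mq}.\]
Substitute this into \eqref{eq:main2} and take the coefficient of $u^dv^{d+e}$, to which $q=1$ does not contribute.
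\end{proof}

\end{document}
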